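# Enveloping bialgebras of rack bialgebras without cocommutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krähmer and Wagemann attached to every cocommutative rack bialgebra $C$ a universal enveloping bialgebra $U(C)$ and a bialgebra object in the category of linear maps. We construct a bialgebra $E(C)$ for every rack bialgebra, equal to $U(C)$ in the cocommutative case. It carries the Yetter–Drinfel'd structure used in their construction exactly when the canonical operator of $C$ satisfies the braid relation. We also answer both questions posed in their paper. First, the least dimension of a rack bialgebra that is not a Yetter–Drinfel'd rack is four. Second, an enveloping bialgebra has an antipode if and only if it is connected. Finally, we prove a Poincaré–Birkhoff–Witt theorem for all connected rack bialgebras in characteristic zero.

## 1. Introduction

### 1.1 Definitions

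We work over an arbitrary field $k$. We write $\Delta x=x_1\otimes x_2$ and $C^+=\ker\epsilon$. A coalgebra is *connected* if its coradical is one-dimensional.

A *rack bialgebra* is a coalgebra $C$ with a group-like element $1$ and a coalgebra map $\lhd:C\otimes C\to C$ such that
$$(x\lhd y)\lhd z=(x\lhd z_1)\lhd(y\lhd z_2),\qquad x\lhd1=x,\qquad 1\lhd x=\epsilon(x)1 .$$
Define $\varrho:C\to\operatorname{End}(C)^{\rm op}$ and $\tau:C\otimes C\to C\otimes C$ by
$$\varrho(y)=(-\lhd y),\qquad \tau(x\otimes y)=y_1\otimes (x\lhd y_2).$$

The tensor algebra $T=T(C^+)$ is a bialgebra containing $C=k1\oplus C^+$ as a subcoalgebra. The map $\varrho$ makes $C$ a right $T$-module coalgebra. Algebra maps $T\to A$ correspond to linear maps $u:C\to A$ that are *unital*, meaning $u(1)=1$. We use three conditions on such a map, each required for all $x,y\in C$:
$$u(x)u(y)=u(y_1)u(x\lhd y_2),\tag{U}$$
$$(x_1\lhd y_1)\otimes u(x_2)u(y_2)=(x_1\lhd y_2)\otimes u(y_1)u(x_2\lhd y_3),\tag{E}$$
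$$(x\lhd y_1)\otimes u(y_2)=(x\lhd y_2)\otimes u(y_1).\tag{W}$$

The algebra $U(C)=T/J$ of [KW] is universal for (U). We define $E(C)$ to be the quotient of $T$ that is universal for (E). Its relations are obtained by applying all $f\in C^*$ to the first tensor factor of (E). The canonical map from $C$ to either algebra is denoted by $q$.

Following [KW], $C$ is a *Yetter–Drinfel'd (YD) rack* over a bialgebra $H$ if it is a right $H$-module coalgebra with a unital coalgebra map $q_H:C\to H$ such that $x\lhd y=x\cdot q_H(y)$ and
$$q_H(x)h=h_1\,q_H(x\cdot h_2).\tag{1}$$
We call the structure *strong* if the coaction $x\mapsto x_1\otimes q_H(x_2)$ makes $C$ a Yetter–Drinfel'd module, that is,
$$x_1\cdot h_1\otimes q_H(x_2)h_2=x_1\cdot h_2\otimes h_1\,q_H(x_2\cdot h_3).\tag{2}$$
For cocommutative $H$, (2) follows from (1). It is property (2) that produces a bialgebra object in the Loday–Pirashvili category $\mathcal{LM}$ of linear maps [LP].

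### 1.2 Previous results

Let $C$ be cocommutative. Krähmer and Wagemann [KW, Theorems 1 and 2] prove that $U(C)$ is a bialgebra, that it is the universal bialgebra over which $C$ is a YD rack, and that $U(C)\otimes C^+\to U(C)$ is a bialgebra object in $\mathcal{LM}$. They treat one non-cocommutative example by hand, and ask:

1. Is there a rack bialgebra that is not a YD rack over any bialgebra?
2. For which rack bialgebras is $U(C)$ a Hopf algebra?

Call $C$ *weakly cocommutative* if $(x\lhd y_1)\otimes y_2=(x\lhd y_2)\otimes y_1$. Up to left–right conventions, this is axiom (L2) of Majid's braided Lie algebras for the flip braiding. Under this hypothesis, enveloping bialgebras go back to Majid [Ma] and Gomez–Majid [GM]. The latter also show that there is no antipode in the homogeneous quadratic case. The non-cocommutative theory of Guccione–Guccione–Valqui [GGV] requires the braiding to be a coalgebra map, which for $\tau$ is again weak cocommutativity.

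I know of no general result beyond weak cocommutativity, and of no answer to either question.

### 1.3 New results

**Theorem A.** Let $C$ be any rack bialgebra.

1. $E(C)$ is a quotient bialgebra of $T$. If $C$ is weakly cocommutative, then $E(C)=U(C)$.
2. The following are equivalent:
   - (a) $\tau$ satisfies the braid relation;
   - (b) $C$ is a strong YD rack over some bialgebra;
   - (c) $C$ is a strong YD rack over $E(C)$, via $q$.
3. Suppose these conditions hold. For each strong YD rack structure $(H,q_H)$ there is a unique bialgebra map $\phi:E(C)\to H$ with $\phi q=q_H$, and it satisfies $x\cdot h=x\cdot\phi(h)$. Moreover,
$$E(C)\otimes C^+\to E(C),\qquad h\otimes v\mapsto hq(v),$$
is a bialgebra object in $\mathcal{LM}$.

This contains Theorems 1 and 2 of [KW]. Indeed, for cocommutative $C$ we have $E(C)=U(C)$, the braid relation holds, and $q_H$ satisfies (E) for every YD rack structure.

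The next theorem answers Question 1. For $n\ge1$, let $T$ act diagonally on $C^{\otimes n}$ and consider the identity
$$(v\cdot x)\cdot y=(v\cdot y_1)\cdot(x\lhd y_2)\qquad(v\in C^{\otimes n},\ x,y\in C).\tag{$S_n$}$$
Thus $(S_1)$ is self-distributivity.

**Theorem B.**

1. $C$ is a YD rack over some bialgebra if and only if $(S_n)$ holds for all $n$. For each $n\geq 1$ there is a finite-dimensional rack bialgebra satisfying $(S_1),\dots,(S_n)$ but not $(S_{n+1})$.
2. The single identity
$$\big(a\lhd(x\lhd y_1)\big)\otimes (b\lhd y_2)=\big(a\lhd(x\lhd y_2)\big)\otimes (b\lhd y_1)\tag{3}$$
is sufficient for $C$ to be a YD rack. It is also necessary if $\varrho$ is convolution invertible, in particular if $C$ is connected.
3. Over every field there is a connected rack bialgebra of dimension $4$ that is not a YD rack over any bialgebra. Every rack bialgebra of smaller dimension is a strong YD rack.
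4. Over every field there is a connected rack bialgebra of dimension $6$ for which $\tau$ satisfies the braid relation, but which has no structure that is universal among all YD rack structures.

Part 4 shows that the word "strong" cannot be dropped from the universal property in Theorem A, whatever bialgebra replaces $E(C)$.

The next theorem answers Question 2.

**Theorem C.** Let $C$ be any rack bialgebra.

1. $E(C)$ is a Hopf algebra if and only if it is connected.
2. $U(C)$ is a Hopf algebra with $q$ a coalgebra map if and only if $\ker q$ is a coideal, $C/\ker q$ is connected, and
$$q(x\lhd y_1)\otimes q(y_2)=q(x\lhd y_2)\otimes q(y_1).\tag{4}$$
3. If $C$ is cocommutative, then $U(C)$ is a Hopf algebra if and only if $C$ is connected.

For the last theorem, let $N\subset C^+$ be the span of the elements
$$f(x\lhd y_1)y_2-f(x\lhd y_2)y_1\qquad(f\in C^*,\ x,y\in C).$$
Condition (W) says precisely that $u(N)=0$.

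**Theorem D.** Let $\operatorname{char}k=0$ and let $C$ be connected. Put $\bar y=y-\epsilon(y)1$ and define the finite sum
$$[x,y]=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,\big(\cdots(x\lhd \overline{y_1})\lhd\cdots\big)\lhd \overline{y_n}.$$
Let $\mathfrak g$ be the largest quotient of $(C^+,[\ ,\ ])$ that is a Lie algebra and in which $N$ vanishes. Then $E(C)$ is isomorphic as an algebra to the ordinary enveloping algebra $\mathcal U(\mathfrak g)$.

If $\tau$ satisfies the braid relation, then $(C^+,[\ ,\ ])$ is a right Leibniz algebra and
$$\mathfrak g=C^+\big/\big(N+\operatorname{span}\{[x,x]:x\in C^+\}\big).$$
If $C$ is cocommutative, then $N=0$ and $U(C)\cong\mathcal U(\mathfrak g)$ as Hopf algebras.

## 2. Preliminaries

We use the following standard facts [Mo, Chapter 5].

- The coradical of a tensor product lies in the tensor product of the coradicals.
- Tensor products and quotients of connected coalgebras are connected. Hence a bialgebra generated by a connected subcoalgebra containing $1$ is connected.
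- A unital map from a connected coalgebra to an algebra is convolution invertible. In particular, connected bialgebras are Hopf algebras.
- A nonzero comodule over a connected coalgebra has a nonzero coinvariant.

**Lemma 1.** For a unital map $u:C\to A$, (E) implies (U), and (U) together with (W) implies (E). If $u$ is convolution invertible, then (E) implies (W).

*Proof.* In the convolution algebra $\operatorname{Hom}(C\otimes C,A)$ put
$$X=u\otimes\epsilon,\qquad Y=\epsilon\otimes u,\qquad Z=u\circ\lhd,\qquad F_f=(f\circ\lhd)1_A\quad(f\in C^*).$$
The conditions (U), (E), (W) read respectively
$$XY=YZ,\qquad F_fXY=YF_fZ\ \ \text{for all }f,\qquad F_fY=YF_f\ \ \text{for all }f.$$
Taking $f=\epsilon$ in (E) gives (U). Given (U), condition (E) becomes $(F_fY-YF_f)Z=0$. If $u$ is invertible, so is $Z$, because $\lhd$ is a coalgebra map. ∎

**Lemma 2.** Let $I\supset J$ be a bi-ideal of $T$ with $C\cdot I=0$. Then $C$ is a YD rack over $T/I$. The structure is strong if the map $q:C\to T/I$ satisfies (E).

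*Proof.* The module coalgebra structure descends to $T/I$. For $h\in q(C)$, identities (1) and (2) are (U) and (E). It remains to see that each passes from $h$ and $g$ to $hg$. For (1),
$$q(x)hg=h_1q(x\cdot h_2)g=h_1g_1q(x\cdot h_2g_2).$$
For (2), write the coaction as $x_{[0]}\otimes x_{[1]}$. Then
$$\begin{aligned}x_{[0]}\cdot h_1g_1\otimes x_{[1]}h_2g_2&=(x\cdot h_2)_{[0]}\cdot g_1\otimes h_1(x\cdot h_2)_{[1]}g_2\\&=(x\cdot h_2g_2)_{[0]}\otimes h_1g_1(x\cdot h_2g_2)_{[1]}.\qquad∎\end{aligned}$$

The next observation goes back to Rieffel [Ri].

**Lemma 3.** If $V$ is a module over a bialgebra $H$, then the annihilator $I$ of $W=\bigoplus_{n\ge0}V^{\otimes n}$ is a bi-ideal.

*Proof.* The summand $n=0$ gives $\epsilon(I)=0$. The algebra $H/I\otimes H/I$ acts faithfully on $W\otimes W$, and $\Delta(I)$ kills $W\otimes W$. ∎

## 3. Proof of Theorem A

The relations (E) are of Faddeev–Reshetikhin–Takhtajan type [FRT]: they make $\tau$ a comodule map.

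**Part 1.** Applying $\mathrm{id}\otimes\epsilon$ to either side of (E) gives $x\lhd y$, so the counit kills the relations.

Suppressing $q$, we compute in $C\otimes E(C)\otimes E(C)$:
$$\begin{aligned}(x_1\lhd y_1)\otimes x_2y_2\otimes x_3y_3&=(x_1\lhd y_2)\otimes y_1(x_2\lhd y_3)\otimes x_3y_4\\&=(x_1\lhd y_3)\otimes y_1(x_2\lhd y_4)\otimes y_2(x_3\lhd y_5).\end{aligned}$$
The first step is (E) in the first two factors. The second step leaves $y_1$ untouched and uses (E) with $\Delta$ applied to its $C$-factor.

The first and last expressions are the images of the two sides of (E) under $\mathrm{id}\otimes\Delta_T$. So the relations generate a bi-ideal.

If $C$ is weakly cocommutative, every $u$ satisfies (W). Then (E) and (U) are equivalent by Lemma 1, and $E(C)=U(C)$.

**Part 2.** Direct computation gives
$$\begin{aligned}\tau_{12}\tau_{23}\tau_{12}(a\otimes x\otimes y)&=y_1\otimes (x_1\lhd y_2)\otimes\big((a\lhd x_2)\lhd y_3\big),\\ \tau_{23}\tau_{12}\tau_{23}(a\otimes x\otimes y)&=y_1\otimes (x_1\lhd y_3)\otimes\big((a\lhd y_2)\lhd(x_2\lhd y_4)\big).\end{aligned}$$
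These agree if $\varrho$ satisfies (E). Conversely, if they agree, applying $\epsilon$ to the first factor gives (E) for $\varrho$. Thus
$$\tau\text{ satisfies the braid relation}\iff\varrho\text{ satisfies (E)}.\tag{5}$$

If (a) holds, the action of $T$ on $C$ therefore factors through $E(C)$, and Lemma 2 gives (c). Clearly (c) implies (b).

Assume (b). Taking $h=q_H(y)$ in (2) shows that $q_H$ satisfies (E). Composing with the action $H\to\operatorname{End}(C)^{\rm op}$ shows that $\varrho$ does too. This gives (a).

**Part 3.** Since $q_H$ satisfies (E), there is a unique algebra map $\phi$ with $\phi q=q_H$. It respects coproducts, counits and actions, because it does so on generators.

Put $H=E(C)$. A bialgebra object in $\mathcal{LM}$ over $H$ is a Hopf bimodule $M$ with a bimodule map $M\to H$ that is a coderivation [LP; KW, §4].

The line $k1$ is a Yetter–Drinfel'd submodule of $C$. So $C^+\cong C/k1$ is a Yetter–Drinfel'd module with coaction
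$$v_{[0]}\otimes v_{[1]}=v_1\otimes q(v_2)-1\otimes q(v).$$
As for any Yetter–Drinfel'd module, $M=H\otimes C^+$ is then a Hopf bimodule. Its actions are
$$g(h\otimes v)g'=ghg'_1\otimes v\cdot g'_2,$$
and its left and right coactions send $h\otimes v$ to $h_1\otimes(h_2\otimes v)$ and $(h_1\otimes v_{[0]})\otimes h_2v_{[1]}$.

The map $h\otimes v\mapsto hq(v)$ is a bimodule map by (1). It is a coderivation because
$$\Delta(hq(v))=h_1\otimes h_2q(v)+h_1q(v_{[0]})\otimes h_2v_{[1]}.\qquad∎$$

Self-distributivity says that $\varrho$ satisfies (U). So Lemma 1 and (5) give a convenient test.

**Corollary 4.** If $\varrho(N)=0$, then $\tau$ satisfies the braid relation. The converse holds if $\varrho$ is convolution invertible.

For instance, the five-dimensional example in [KW, §5] has $N=k(y-z)$ and $\varrho(y)=\varrho(z)$. It is not weakly cocommutative, but Theorem A applies to it.

## 4. Proof of Theorem B

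### 4.1 The criteria

Suppose $C$ is a YD rack over $H$. The bialgebra map $T\to H$ kills $J$, and the action of $T$ on $C^{\otimes n}$ factors through it. So every $(S_n)$ holds.

Conversely, suppose every $(S_n)$ holds. Then $J$ lies in the annihilator of $\bigoplus_{n\ge0}C^{\otimes n}$. Lemmas 3 and 2 make $C$ a YD rack.

For part 2, let $\varrho_i(y)$ denote $\varrho(y)$ acting on the $i$-th factor of $C^{\otimes n}$. In the convolution algebra $\operatorname{Hom}(C\otimes C,\operatorname{End}(C^{\otimes n})^{\rm op})$ put
$$X_i=\varrho_i\otimes\epsilon,\qquad Y_i=\epsilon\otimes\varrho_i,\qquad Z_i=\varrho_i\circ\lhd .$$
Then $X_iY_i=Y_iZ_i$, and $X_iY_j=Y_jX_i$ for $i\ne j$. The identity $(S_n)$ reads
$$X_1\cdots X_nY_1\cdots Y_n=Y_1\cdots Y_nZ_1\cdots Z_n,$$
which is therefore equivalent to
$$Y_1Z_1\,Y_2Z_2\cdots Y_nZ_n=Y_1\cdots Y_n\,Z_1\cdots Z_n .$$

Identity (3) says that $Z_iY_j=Y_jZ_i$ for $i\neq j$, so it implies every $(S_n)$. On the other hand, $(S_2)$ reads $Y_1(Z_1Y_2-Y_2Z_1)Z_2=0$. If $\varrho$ is invertible, so are $Y_1$ and $Z_2$, and (3) follows.

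### 4.2 No finite set of the identities $(S_n)$ suffices

Fix $n\ge1$. Let $R=\operatorname{End}(k^{n+1})$, with basis $e_0,\dots,e_n$ of $k^{n+1}$. Let $p_0,p_n$ be the coordinate projections onto $ke_0$ and $ke_n$. Let $\sigma$ be the shift $e_i\mapsto e_{i+1}$, $e_n\mapsto0$.

With $R^*$ the dual coalgebra, put
$$C=k1\oplus R^*\oplus\langle x,s,v,v'\rangle,$$
where $x,s,v,v'$ are primitive. Define $r,\chi,\chi'\in C^*$ by the following table.

| | on $1$ | on $R^*$ | on $s$ | on $x,v,v'$ |
|---|---|---|---|---|
| $r$ | $0$ | $p_0$ | $0$ | $0$ |
| $\chi$ | $1$ | $p_n$ | $1$ | $0$ |
| $\chi'$ | $1$ | $\sigma$ | $0$ | $0$ |

For $c\in C$ and $b\in k1\oplus R^*\oplus ks$, set
$$b\lhd c=\epsilon(c)b,\qquad x\lhd c=\epsilon(c)x+r(c)s,\qquad v\lhd c=\chi(c)v,\qquad v'\lhd c=\chi'(c)v'.$$
The unit axioms hold. The product is a coalgebra map, since the action is trivial on $k1\oplus R^*$ and preserves the space of primitives.

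The operators $\varrho(c)$ commute, so commutators in $T$ kill every $C^{\otimes m}$. So do $v$ and $v'$, which are primitive and kill $C$. Inspecting the generators of $J$, we see that $(S_m)$ holds if and only if the elements
$$z_y=y_1\,p_0(y_2)\,s\in T\qquad(y\in R^*)$$
kill $C^{\otimes m}$.

Consider a tensor product of $m$ basis vectors of $C$, exactly $j$ of which equal $v$. On it, $s$ acts by the scalar $j$. The element $y_1p_0(y_2)$ acts with coefficients $(wp_0)(y)$, where $w$ is a product of $m$ factors from $\{1,p_0,p_n,\sigma\}$, exactly $j$ of them equal to $p_n$.

If $j\ge1$ and $m\le n$, then $wp_0=0$, because fewer than $n$ shifts stand to the right of the last $p_n$. So $(S_1),\dots,(S_n)$ hold, and in particular $C$ is a rack bialgebra.

On $v\otimes v'^{\otimes n}$, however, $z_y$ acts by the scalar $(p_n\sigma^np_0)(y)$. This is nonzero for some $y$, so $(S_{n+1})$ fails. Parts 1 and 2 are proved.

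### 4.3 The examples of dimensions 4 and 6

Let $V$ be a vector space and $d\in\operatorname{End}V$. Let $\omega=\omega'\otimes\omega''\in V\otimes V$ (summation understood) satisfy
$$(d\otimes1+1\otimes d)\omega=0.$$
Let $\mathfrak l=V\oplus kw$ be the Lie algebra with $[V,V]=0$ and $[w,v]=dv$.

On $C=k1\oplus\mathfrak l$, declare the elements of $V$ primitive and set
$$\Delta w=w\otimes1+1\otimes w+\omega,\qquad a\lhd b=[a,b]\quad(a,b\in\mathfrak l).$$
Extend $\lhd$ by the unit axioms.

This is a connected rack bialgebra. To see this, write $a'\otimes a''\in k\omega$ for the reduced coproduct of $a\in\mathfrak l$. Since $[a,b]$ is primitive, the coalgebra map condition is
$$[a',b]\otimes a''+a'\otimes[a'',b]+[a',b']\otimes[a'',b'']=0 .$$
It holds because $\omega$ is invariant and $V$ is abelian. Self-distributivity on $\mathfrak l$ is the Jacobi identity with an extra term $[[a,c'],[b,c'']]$, which lies in $[V,V]=0$.

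For any YD rack structure on $C$, condition (U) with $x=y=w$ gives
$$q_H(\omega')\,q_H(d\omega'')=0.$$
In both examples below this reads $q_H(s)q_H(t)=0$ for two primitive elements $s,t$. Applying $\Delta$ gives
$$q_H(s)\otimes q_H(t)+q_H(t)\otimes q_H(s)=0.$$
Hence
$$q_H(s)\text{ and }q_H(t)\text{ are linearly dependent.}\tag{6}$$

**Dimension 4.** Take
$$V=\langle s,t\rangle,\qquad ds=-s,\quad dt=t,\qquad\omega=s\otimes t.$$
In a YD rack structure we would have $w\cdot q_H(s)=-s$ and $w\cdot q_H(t)=t$. This contradicts (6), so no such structure exists.

**Dimension 6.** Take
$$V=\langle a,b,s,t\rangle,\qquad da=s,\quad db=t,\quad ds=dt=0,\qquad\omega=s\otimes b-a\otimes t .$$
Here $\varrho(s)=\varrho(t)=0$, so $(\varrho\otimes\varrho)\omega=0$. Hence $\varrho(N)=0$, and the braid relation holds by Corollary 4.

In the quotient rack bialgebra $C/ks$ we have $\omega=-a\otimes t$, and both $a$ and $t$ act by zero. So $C/ks$ is weakly cocommutative, and $U(C/ks)=U(C)/(s)$ is a bialgebra. Its defining relations are those of $\mathcal U(\mathfrak l/ks)$.

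By Lemma 2, $C$ is a YD rack over this bialgebra, with $q_H(s)=0\ne q_H(t)$. In the same way, $C/kt$ gives a structure with $q_H(t)=0\neq q_H(s)$.

A universal structure would map to both. The images of $s$ and $t$ in it would then be linearly independent, contradicting (6). This proves part 4.

### 4.4 Dimension at most 3

By Corollary 4 it suffices to show that $\varrho(N)=0$. We may assume that $C$ is not cocommutative.

The only noncommutative algebra of dimension at most $3$ is that of triangular $2\times2$ matrices. So $C$ has a basis $1,g,x$, with $g$ group-like and $\Delta x$ equal to $x\otimes1+g\otimes x$ or its opposite. Then
$$\Delta x-\Delta^{\rm op}x=\pm\big((g-1)\otimes x-x\otimes(g-1)\big).$$
It therefore suffices to show that $\varrho(x)$ and $\varrho(g-1)$ are linearly dependent. The group-like element $g\lhd g$ is $g$ or $1$.

*Suppose $g\lhd g=g$.* Then $g\lhd x$ is $(g,g)$-primitive, hence zero. Condition (U) for $\varrho$ and the pair $(g,x)$ now says that $\varrho(x)$ and $\varrho(g-1)$ commute.

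Both operators kill $1$ and $g$. So they have the form $c\mapsto\xi(c)z$ and $c\mapsto\xi(c)z'$, where $\xi$ is the coefficient of $x$ and $z,z'\in C^+$. Commutation gives $\xi(z)z'=\xi(z')z$. Either this is a nontrivial dependence, or both $z$ and $z'$ lie in $k(g-1)$.

*Suppose $g\lhd g=1$.* Then $g\lhd x$ is skew-primitive of the type opposite to $x$, so it lies in $k(g-1)$. Since $g\lhd(g-1)=1-g$, we may add a multiple of $g-1$ to $x$ so that $g\lhd x=0$. Then $x\lhd x$ is primitive, hence zero. So $\varrho(x)=0$.

This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Call a rack bialgebra *trivial* if $x\lhd y=\epsilon(y)x$ for all $x,y$.

**Lemma 5.** Suppose $q:C\to U(C)$ is convolution invertible. Then every quotient rack bialgebra $Q$ of $C$ that is trivial or cocommutative is connected.

*Proof.* Let $Q^{(n)}$ be the coradical filtration. Then $Q^*=\varprojlim (Q^{(n)})^*$, and the transition maps are surjective with nilpotent kernels. So idempotents lift from $(Q^{(0)})^*$ to $Q^*$. Choose an idempotent $e\in Q^*$ with $e(1)=1$ that vanishes on all simple subcoalgebras other than $k1$.

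We claim that $e$ satisfies (U). This is clear if $Q$ is trivial.

If $Q$ is cocommutative, both sides of (U) are idempotents in the commutative algebra $(Q\otimes Q)^*$. They agree on $Q\otimes Q^{(0)}$: both give $e(x)$ for $y=1$, and both vanish for $y$ in any other simple subcoalgebra. Their difference $\delta$ therefore lies in the Jacobson radical. It also satisfies $\delta^3=\delta$, so $\delta=0$.

Thus the pullback of $e$ to $C$ is the composite of $q$ with a character of $U(C)$. It is both invertible and idempotent, so $e=\epsilon$. Hence $k1$ is the only simple subcoalgebra of $Q$. ∎

The main point is the following proposition. Its proof uses a cocentral quotient and a central Hopf subalgebra; see [CK] for the general theory of these notions.

**Proposition 6.** Let $H$ be $U(C)$ or $E(C)$. Suppose $H$ is a Hopf algebra and $q$ is a coalgebra map. Then $D=q(C)$ is a weakly cocommutative quotient rack bialgebra of $C$, we have $H\cong U(D)$, and $H$ is connected.

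*Proof.* Write $a\lhd h=S(h_1)ah_2$ for the adjoint action of $H$. In every Hopf algebra,
$$\Delta(a\lhd h)=(a_1\lhd h_2)\otimes S(h_1)a_2h_3.\tag{7}$$

**Step 1: reduction to $D$.** By (U), $q(x\lhd y)=q(x)\lhd q(y)$. So $D$ is a quotient rack bialgebra of $C$. Since $D$ generates $H$, it is stable under the adjoint action of $H$.

For $x,y\in D$, formula (7) gives
$$(x_1\lhd y_2)\otimes y_1(x_2\lhd y_3)=(1\otimes y_1)\Delta(x\lhd y_2)=(x_1\lhd y_1)\otimes x_2y_2 .$$
So the inclusion $D\to H$ satisfies (E). It is convolution invertible, so $D$ is weakly cocommutative by Lemma 1.

The inclusion induces a map $U(D)\to H$. In the other direction, the composite $C\to D\to U(D)$ satisfies (U). If $H=E(C)$, then $q$ satisfies (W) by Lemma 1, so the composite satisfies (W) and hence (E). In either case we obtain an inverse $H\to U(D)$.

In particular, Lemma 5 applies to $D$.

**Step 2: a connected cocentral quotient.** Let $I\subset H$ be the annihilator of $W=\bigoplus_{n\ge0}D^{\otimes n}$. By Lemma 3 we get a bialgebra map $\pi:H\to K=H/I$.

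The identity $v\cdot h_1\otimes h_2=v\cdot h_2\otimes h_1$ holds for $v,h\in D$. It is preserved under products of the elements $h$ and under tensor products of the elements $v$. So it holds for all $v\in W$ and $h\in H$. Since $W$ is a faithful $K$-module,
$$\pi(h_1)\otimes h_2=\pi(h_2)\otimes h_1.\tag{8}$$
In particular, $K$ is cocommutative.

Multiplication $W\to H$ is a surjective module map for the adjoint action, so $H\lhd I=0$. By (7) and (8), the adjoint action is therefore a coalgebra map $H\otimes K\to H$.

Also $I\lhd H\subset I$, because $I$ is an ideal. So $\pi(D)$ is a cocommutative quotient rack bialgebra of $D$. It is connected by Lemma 5, and it generates $K$. Thus $K$ is a connected Hopf algebra.

**Step 3: the coradical is central.** Let
$$B=\{b\in H: b_1\otimes\pi(b_2)=b\otimes1\}.$$
By (8), $B$ is also the space of left $K$-coinvariants. So it is a subalgebra, a left and right coideal, and stable under $S$. That is, $B$ is a Hopf subalgebra.

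It is central, since $ab=b_1(a\lhd b_2)=ba$ for $a\in H$ and $b\in B$.

Any simple subcoalgebra $F\subset H$ has a nonzero $K$-coinvariant, because $K$ is connected. So the subcoalgebra $F\cap B$ is nonzero, and $F\subset B$. Thus $B$ contains the coradical of $H$.

**Step 4: commutators lie in the component of $1$.** Let $L$ be the largest connected subcoalgebra of $H$ containing $1$. It is a Hopf subalgebra.

The adjoint action $L\otimes K\to H$ is a coalgebra map with connected source, so $L\lhd H\subset L$. The formula $lh=h_1(l\lhd h_2)$ then shows that $HL^+$ is a two-sided ideal, and hence a bi-ideal.

Consider the commutator
$$c(a,h)=S(a_1)(a_2\lhd h)=(S(h_1)\lhd a)h_2 .$$
The two expressions show that it depends only on $\pi(h)$ and $\pi(a)$. Using (8) to move the argument of $c$, we get
$$\Delta c(a,h)=c(a_2,h_1)\otimes S(a_1)(a_3\lhd h_2)=c(a_1,h_1)\otimes c(a_2,h_2).$$
So $c:K\otimes K\to H$ is a coalgebra map with connected source, and its image lies in $L$. Consequently
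$$a\lhd h=a_1c(a_2,h)\equiv\epsilon(h)a\pmod{HL^+}.$$
The image of $D$ in $H/HL^+$ is thus a trivial quotient rack bialgebra of $D$. It is connected by Lemma 5. Hence $H/HL^+$ is connected.

**Step 5: descent to $B$.** Put $A=B\cap L$ and $M=BL$. Both are Hopf subalgebras of $H$.

We use the following standard theorem [Wa, Chapters 14–16]. A commutative Hopf algebra $B$ is faithfully flat over any Hopf subalgebra $A$, and $\operatorname{Spec}A$ is the quotient of the group scheme $\operatorname{Spec}B$ by the normal subgroup $\operatorname{Spec}(B/BA^+)$.

The $K$-coinvariants of $L$ are $A$. By flatness, those of $B\otimes_AL$ are $B\otimes_AA=B$. The multiplication map $B\otimes_AL\to M$ is therefore a $K$-colinear surjection that is injective on coinvariants. Since $K$ is connected, its kernel is zero. Applying $-\otimes_Lk$ gives
$$B/BA^+\cong M/ML^+.\tag{9}$$

Next we show that $M$ is a direct summand of $H$ as a right $M$-module, by an argument going back to Radford [Ra]. Put
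$$F_0=M,\qquad F_n=\Delta^{-1}(F_{n-1}\otimes H+H\otimes M).$$
These wedge powers of $M$ are subcoalgebras and right $M$-submodules. They exhaust $H$, since $M$ contains the coradical. Each $F_n/F_{n-1}$ is a right Hopf module over $M$, hence free by the fundamental theorem of Hopf modules. So $H/M$ is free, and $M$ is a direct summand.

It follows that $HL^+\cap M=ML^+$. By (9), $B/BA^+$ embeds as a coalgebra in $H/HL^+$, so it is connected.

Finally, let $V$ be a nonzero representation of $\operatorname{Spec}B$. Its invariants under $\operatorname{Spec}(B/BA^+)$ are nonzero, and they form a representation of $\operatorname{Spec}A$. Since $A\subset L$ is connected, $V$ has a nonzero invariant vector. Thus $B$ is connected. By Step 3, so is $H$. ∎

*Proof of Theorem C.* Proposition 6 gives necessity in parts 1 and 2. Lemma 5 gives necessity in part 3. Sufficiency in parts 1 and 3 follows from the standard facts in §2.

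For sufficiency in part 2, conditions (U) and (4) give, in $U(C)\otimes U(C)$,
$$x_1y_1\otimes x_2y_2=y_1(x_1\lhd y_2)\otimes y_3(x_2\lhd y_4)=y_1(x_1\lhd y_3)\otimes y_2(x_2\lhd y_4).$$
So $J$ is a bi-ideal. The bialgebra $U(C)$ is generated by the connected subcoalgebra $q(C)$, and hence is a Hopf algebra. ∎

**Example.** Without cocommutativity, connectedness of $q(C)$ cannot be replaced by that of $C$.

Let $C=\langle1,g,x,y\rangle$, with $g$ group-like, $y$ primitive and $\Delta x=x\otimes1+g\otimes x$. Let $\eta\in C^*$ be the coefficient of $y$. Let $\partial$ be the coderivation sending $x$ to $g-1$ and killing $1,g,y$. Set
$$b\lhd c=\epsilon(c)b+\eta(c)\partial b.$$
This is a coalgebra map because $\eta*\eta=0$. It is self-distributive because $\eta\circ\partial=0$ and the operators $\varrho(c)$ commute.

The relations of $U(C)$ are $bc-cb=\eta(c)\partial b$. They include $xy-yx=g-1$ and $yx-xy=0$, so $g=1$. Thus $U(C)=k[x,y]$ with $x,y$ primitive. This is a Hopf algebra, although $C$ is not connected.

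## 6. Proof of Theorem D

We change generators by the convolution logarithm, as in the theory of the Eulerian idempotent [Re, Chapter 3].

Let $A$ be an algebra. Since $C$ is connected, $u\mapsto\ell=\log u$ is a bijection from unital maps $C\to A$ to linear maps with $\ell(1)=0$. It is natural in $A$.

**Claim.** The map $u$ satisfies (E) if and only if
$$\ell(N)=0\qquad\text{and}\qquad\ell(x)\ell(y)-\ell(y)\ell(x)=\ell([x,y])\quad\text{for all }x,y.\tag{10}$$

*Proof.* The map $u$ is invertible, so by Lemma 1, (E) is equivalent to (U) and (W) together.

Condition (W) says that $u$ commutes under convolution with all maps $y\mapsto f(x\lhd y)1_A$. This holds for $u$ if and only if it holds for $\ell$, that is, if and only if $\ell(N)=0$. Assume this from now on.

Work in the convolution algebra $\mathcal A=\operatorname{Hom}(C\otimes C,A)$. Put $\ell'=\ell\otimes\epsilon$ and $\ell''=\epsilon\otimes\ell$. Condition (U) reads
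$$e^{-\ell''}e^{\ell'}e^{\ell''}=e^{\ell\circ\lhd}.$$
Since $C\otimes C$ is connected, we may take logarithms. So (U) is equivalent to
$$e^{-\ell''}\,\ell'\,e^{\ell''}=\ell\circ\lhd.\tag{11}$$

Define linear operators on $\mathcal A$ by
$$\alpha F=\ell''F-F\ell'',\qquad(\Theta F)(x\otimes y)=F\big((x\lhd y_1)\otimes y_2\big).$$
Let $C^{(n)}$ be the coradical filtration, with $C^{(-1)}=0$. Filter $\mathcal A$ by the subspaces $\mathcal A_n$ of maps vanishing on $C\otimes C^{(n-1)}$. This filtration is complete and separated. Both $\alpha$ and $\Theta-1$ map $\mathcal A_n$ into $\mathcal A_{n+1}$, so power series in these operators converge.

The operator $\Theta$ commutes with right multiplication by $\ell''$, by coassociativity. It commutes with left multiplication by $\ell''$ because $\ell(N)=0$. Hence it commutes with $\alpha$.

Equation (11) says that $e^{-\alpha}\ell'=\Theta\ell'$. Equivalently, $(e^{\beta}-1)\ell'=0$, where $\beta=\alpha+\log\Theta$. The power series $(e^\beta-1)/\beta$ is an invertible operator, so this is equivalent to $\beta\ell'=0$. Finally,
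$$(\alpha\ell')(x\otimes y)=\ell(y)\ell(x)-\ell(x)\ell(y),\qquad\big((\log\Theta)\ell'\big)(x\otimes y)=\ell([x,y]).$$
This proves the claim. ∎

Maps $\ell$ satisfying (10) are precisely Lie algebra maps $\mathfrak g\to A$. So $E(C)$ and $\mathcal U(\mathfrak g)$ represent the same functor, and
$$\mathcal U(\mathfrak g)\to E(C),\qquad x\mapsto(\log q)(x),$$
is an algebra isomorphism.

Suppose $\tau$ satisfies the braid relation. By (5), the claim applies to $u=\varrho$. Since $(\log\varrho)(y)=[-,y]$, condition (10) becomes
$$[C^+,N]=0,\qquad[[a,x],y]-[[a,y],x]=[a,[x,y]].$$
So $C^+$ is a right Leibniz algebra.

Let $P=N+\operatorname{span}\{[x,x]\}$. The two identities give $[C^+,P]=0$. For $p\in P$ and $x\in C^+$ we then have $[p,x]=[p,x]+[x,p]\in P$. So $P$ is an ideal with Lie quotient, and $\mathfrak g=C^+/P$.

If $C$ is cocommutative, then $N=0$. Moreover, $\Delta\circ q$ is the convolution product of the commuting maps $x\mapsto q(x)\otimes1$ and $x\mapsto1\otimes q(x)$. Taking logarithms shows that $(\log q)(x)$ is primitive. So the isomorphism respects coproducts. ∎

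**Corollary 7.** Let $\operatorname{char}k=0$ and let $C$ be any rack bialgebra. If $U(C)$ or $E(C)$ is a Hopf algebra with $q$ a coalgebra map, then it is isomorphic as an algebra to the enveloping algebra of a Lie algebra of dimension at most $\dim C^+$.

*Proof.* By Proposition 6 and Theorem A, it is isomorphic to $U(D)=E(D)$ with $D=q(C)$ connected. Apply Theorem D. ∎

**Example.** Let $\mathfrak a$ be a Lie algebra in characteristic zero. Let $C\subset\mathcal U(\mathfrak a)$ be the $m$-th term of the PBW filtration, $m\geq1$, with the adjoint action.

Symmetrisation identifies $C^+$ with $\bigoplus_{j=1}^mS^j\mathfrak a$. The map $\log(\mathrm{id})$ is the projection onto $\mathfrak a$, as one checks on powers $a^j$. Theorem D gives
$$U(C)\cong\mathcal U\Big(\mathfrak a\oplus\bigoplus_{j=2}^m S^j\mathfrak a\big/(S^j\mathfrak a\cdot\mathfrak a)\Big),$$
where the summands with $j\ge2$ are central. For $\mathfrak a=\mathfrak{sl}_2$ and $m=2$ this is $\mathcal U(\mathfrak{gl}_2)$. This corrects the last example of [KW, §4], where $S^2\mathfrak a$ appears in place of its coinvariants.
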